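\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Extremal eigenvalues of Lawson tau-surfaces]{Extremal eigenvalues
of Lawson tau-surfaces and the largest Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{abstract}
Penskoi determined the eigenvalues of the Laplace-Beltrami operator for
which the metrics of Lawson tori and Klein bottles are extremal. We give
a short self-contained proof of his theorem. Sturm oscillation theory and
the theory of the Lam\'e equation are replaced by one application of the
triangle inequality to the largest Fourier coefficient of a periodic
function.
\end{abstract}

\maketitle

\section*{Introduction}

Given a closed connected surface $M$ with a Riemannian metric $g,$ denote by
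$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
the eigenvalues of its Laplace-Beltrami operator
$\Delta=-\operatorname{div}\operatorname{grad},$ repeated according to
multiplicity. The products
$$
\Lambda_j(M,g)=\lambda_j(M,g)\Area(M,g)
$$
do not change when $g$ is multiplied by a constant. Along an analytic
family of metrics they have one-sided derivatives, see the 1973
paper~\cite{Berger} by Berger and the paper~\cite{EI2}. The corresponding
notion of a critical point comes from the papers~\cite{Nadirashvili} by
Nadirashvili (1996) and~\cite{EI1} by El~Soufi and Ilias (2000).

\begin{Definition}\label{extremal}
We say that $g$ is extremal for $\Lambda_j$ if every analytic family of
metrics $g_t$ with $g_0=g$ satisfies
$$
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0+}\leqslant0\leqslant
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0-}.
$$
\end{Definition}

We are concerned with the minimal surfaces found in 1970 by Lawson in the
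paper~\cite{Lawson}. Let $m$ and $k$ be coprime positive integers. Their
roles are symmetric, so we take $k$ odd. The map
\begin{equation}\label{immersion}
\Psi(x,y)=(e^{imx}\cos y,\;e^{ikx}\sin y)\in\mathbb{S}^3\subset\mathbb{C}^2
\end{equation}
is an immersion of the torus $\mathbb{R}^2/(2\pi\mathbb{Z})^2.$ It is
invariant under the free involution
$$
\sigma(x,y)=
\begin{cases}
(x+\pi,\,y+\pi)&\text{if $m$ is odd,}\\
(x+\pi,\,-y)&\text{if $m$ is even.}
\end{cases}
$$

\begin{Definition}
Let $\hat\tau_{m,k}$ be the torus $\mathbb{R}^2/(2\pi\mathbb{Z})^2$ with
the metric induced by $\Psi.$ The Lawson tau-surface is the quotient
$\tau_{m,k}=\hat\tau_{m,k}/\sigma.$ It is a torus for odd $m$ and a Klein
bottle for even $m.$
\end{Definition}

Our purpose is to give a simple proof of the following result, obtained in
2010 by Penskoi in the paper~\cite{Penskoi1}. We write $[\,\cdot\,]$ for
the integer part and
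$$
E(\kappa)=\int_0^{\pi/2}\sqrt{1-\kappa^2\sin^2y}\,dy
$$
for the complete elliptic integral of the second kind, where $\kappa^2$
may be negative.

\begin{Theorem}[Penskoi]
The metric of every Lawson torus and every Lawson Klein bottle
$\tau_{m,k}$ is extremal for $\Lambda_j,$ where
$$
j=2\left[\frac{\sqrt{m^2+k^2}}{2}\right]+m+k-1,\qquad
\Lambda_j(\tau_{m,k})=8\pi mE\left(\frac{\sqrt{m^2-k^2}}{m}\right).
$$
If $m$ and $k$ are both odd, then the metric of the double cover
$\hat\tau_{m,k}$ is extremal for $\Lambda_j,$ where
$$
j=2\left(\left[\sqrt{m^2+k^2}\,\right]+m+k\right)-1,\qquad
\Lambda_j(\hat\tau_{m,k})=16\pi mE\left(\frac{\sqrt{m^2-k^2}}{m}\right).
$$
\end{Theorem}

The index $j$ is the number $N(2)=\#\{s\geqslant0\mid\lambda_s<2\},$ and
the difficulty is to compute it. In the paper~\cite{Penskoi1} the variables
are separated and the resulting Sturm-Liouville eigenvalues are followed
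as functions of the frequency in $x.$ This involves the oscillation
theorem, the coexistence problem for the Magnus-Winkler-Ince equation and
the inequality $h_3>2$ for the fourth periodic eigenvalue of the Lam\'e
equation of degree one. In 2013 Karpukhin simplified this scheme in the
paper~\cite{Karpukhin1}, which deals with a related family of tori, see
also~\cite{Penskoi2}. He removed the Magnus-Winkler-Ince equation and
filled a gap in the proof of $h_3>2.$ His argument still uses the
oscillation theorem, a known description of the eigenfunction belonging
to $h_3,$ a deformation of the elliptic modulus and an expansion in
Legendre polynomials. In 2026 S.~Li found $N(2)$ for helicoidal minimal
tori outside the Lawson family in the paper~\cite{SLi}, by passing to a
single Lam\'e operator and applying Floquet theory.

Our proof uses none of this theory. We multiply $\Delta-2$ by a positive
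function so that it becomes $-\partial_x^2+L,$ where $L$ is an ordinary
differential operator. Three eigenfunctions of $L$ are explicit. Every
other eigenvalue is positive, as we show by looking at the largest term of
a sequence of Fourier coefficients. The Theorem then comes down to counting
integers in three intervals. The Clifford torus $\tau_{1,1}$ and the case
$m<k$ need no separate treatment. The only general results used are the
spectral theorem and the min-max principle for self-adjoint elliptic
operators on closed manifolds.

Several ingredients are borrowed. The multiplication by a positive function
is the standard conformal invariance of the index,
see~\cite[Definition~2.7]{Karpukhin2}, and it serves the same purpose
in~\cite[Proposition~4.1]{SLi}. The three eigenfunctions are the classical
Lam\'e functions used in~\cite{Penskoi1}. The recurrence for the Fourier
coefficients goes back to Ince~\cite{Ince},
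see~\cite[Section~2]{Volkmer} for its complex form. Choosing the largest
coordinate of an eigenvector is the idea behind Gershgorin's circle
theorem~\cite{Gershgorin}. What appears to be new is the observation that
this idea, applied to this recurrence, gives the whole count.

\section{Immersions by eigenfunctions and extremality of induced metrics}

El~Soufi and Ilias proved in the paper~\cite[Theorem~3.1]{EI2} that the
metric of a minimal surface in the unit sphere is extremal for
$\Lambda_{N(2)}.$ The papers discussed above quote this fact. For
completeness we prove it, using the coordinates as test functions in the
manner of P.~Li and Yau~\cite{LiYau}.

\begin{Proposition}\label{criterion}
Let $\Psi$ be an isometric immersion of a closed surface $(M,g)$ in a
Euclidean space such that $|\Psi|=1$ and $\Delta\Psi=2\Psi.$ Put $j=N(2).$
Then $\Lambda_j(M,g)=2\Area(M,g)$ and $g$ is extremal for $\Lambda_j.$
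\end{Proposition}

\noindent{\bf Proof.} Since $2$ is an eigenvalue, $\lambda_j(M,g)=2.$ Let
$g_t$ be a smooth family of metrics with $g_0=g,$ and let the subscript $t$
refer to $g_t.$ By the min-max principle the eigenvalues are continuous in
$t,$ so $\lambda_{j-1}(M,g_t)\leqslant2-\delta$ for some $\delta>0$ and
all small $t.$ Let $P_t$ be the orthogonal projection in $L^2(M,g_t)$ onto
the span of the eigenfunctions with numbers $0,\dots,j-1.$ Expanding the
components of $\Psi$ in eigenfunctions of $\Delta_t,$ we get
$$
\delta\|P_t\Psi\|_t\leqslant\|(\Delta_t-2)\Psi\|_t
=\|(\Delta_t-\Delta)\Psi\|_t=O(|t|).
$$
As $\|\Psi\|_t^2=\Area(M,g_t),$ the same expansion gives
$$
\int_M|d\Psi|_t^2\,dA_t\geqslant
\lambda_j(M,g_t)\left(\|\Psi\|_t^2-\|P_t\Psi\|_t^2\right)
=\Lambda_j(M,g_t)+O(t^2).
$$
On the other hand, let $\alpha^2$ and $\beta^2$ be the eigenvalues of
$g_t$ relative to $g,$ where $\alpha,\beta=1+O(|t|)$ uniformly on $M.$
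Since $\Psi$ is isometric for $g,$
$$
|d\Psi|_t^2\,dA_t=(\alpha^{-2}+\beta^{-2})\,\alpha\beta\,dA
=\left(2+\frac{(\alpha-\beta)^2}{\alpha\beta}\right)dA=(2+O(t^2))\,dA.
$$
Hence $\Lambda_j(M,g_t)\leqslant\Lambda_j(M,g)+O(t^2),$ which yields both
inequalities of Definition~\ref{extremal}. $\Box$

\section{The Laplace-Beltrami operator of a Lawson tau-surface and a change
of weight}

From now on $M$ is $\hat\tau_{m,k}$ or $\tau_{m,k}.$ Put
$$
a=\frac{m^2+k^2}{2},\qquad b=\frac{m^2-k^2}{2},\qquad
p(y)=\sqrt{a+b\cos2y}.
$$
Note that $|b|<a$ and that $p$ is $\sigma$-invariant. By
formula~\eqref{immersion} the vectors $\Psi_x$ and $\Psi_y$ are
orthogonal, $|\Psi_x|^2=m^2\cos^2y+k^2\sin^2y=p^2$ and $|\Psi_y|=1.$ Thus
$$
g=p^2dx^2+dy^2,\qquad dA=p\,dx\,dy,\qquad
\Delta f=-p^{-2}f_{xx}-p^{-1}(pf_y)_y.
$$
We shall work with the operator
\begin{equation}\label{H}
H=p^2(\Delta-2)=-\partial_x^2+L,\qquad\text{where}\quad
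L\varphi=-p(p\varphi')'-2p^2\varphi.
\end{equation}

\begin{Proposition}\label{weight}
The operator $H$ on $M$ has exactly $N(2)$ negative eigenvalues, counted
with multiplicity.
\end{Proposition}

\noindent{\bf Proof.} The operators $\Delta-2$ in $L^2(M,dA)$ and $H$ in
$L^2(M,p^{-2}dA)$ are elliptic and self-adjoint, and they have the same
quadratic form $\int_M(|df|^2-2|f|^2)\,dA.$ By the min-max principle, the
number of negative eigenvalues of either one is the largest dimension of a
subspace of $C^\infty(M)$ on which this form is negative definite. $\Box$

\section{Fourier coefficients and negative eigenvalues of the operator $L$}

The operator $L$ on the circle $\mathbb{R}/2\pi\mathbb{Z}$ is elliptic, has
real coefficients and is self-adjoint with respect to the product
$$
\langle\varphi,\psi\rangle=\int_0^{2\pi}\varphi\bar\psi\,\frac{dy}{p}.
$$

\begin{Proposition}\label{key}
The operator $L$ has an orthogonal basis of eigenfunctions which begins
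with $p,$ $\cos y,$ $\sin y.$ Their eigenvalues are $-(m^2+k^2),$ $-m^2,$
$-k^2$ respectively. All the remaining eigenvalues are positive.
\end{Proposition}

\noindent{\bf Proof.} Since $pp'=-b\sin2y,$ we have
$Lp=-p(-2b\cos2y+2p^2)=-2ap$ and
$$
L\varphi=-(a+b\cos2y)(\varphi''+2\varphi)+b\sin2y\,\varphi'.
$$
For the functions $e_n=e^{iny}$ this gives
\begin{equation}\label{three-term}
Le_n=a(n^2-2)e_n+\frac b2(n^2+n-2)e_{n+2}+\frac b2(n^2-n-2)e_{n-2}.
\end{equation}
In particular $Le_1=-ae_1-be_{-1},$ that is, $L\cos y=-m^2\cos y$ and
$L\sin y=-k^2\sin y.$ The functions $p,$ $\cos y,$ $\sin y$ are mutually
orthogonal, the last two because $p$ is even. Complete them to an
orthogonal basis of real eigenfunctions.

Let $\varphi$ be any other element of this basis, $L\varphi=\mu\varphi.$
The numbers $c_n=\langle e_n,\varphi\rangle$ are, up to normalization, the
Fourier coefficients of the real non-constant function $\varphi/p.$ Hence
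$c_1,c_2,\dots$ tend to zero and do not all vanish. Choose $n\geqslant1$
for which $|c_n|$ is largest. Since $\varphi$ is orthogonal to $\cos y$
and $\sin y,$ we have $c_1=0,$ so $n\geqslant2.$ Substituting
formula~\eqref{three-term} into $\langle Le_n,\varphi\rangle=\mu c_n,$ we
obtain
$$
\left(\mu-a(n^2-2)\right)c_n
=\frac b2\left((n^2+n-2)c_{n+2}+(n^2-n-2)c_{n-2}\right).
$$
The numbers $n^2\pm n-2$ are non-negative and their sum is $2(n^2-2).$ The
coefficient $c_0$ does not occur, because $n^2-n-2=0$ for $n=2.$ So the
right-hand side has absolute value at most $|b|(n^2-2)|c_n|,$ and therefore
$$
\mu\geqslant(a-|b|)(n^2-2)>0.\qquad\Box
$$

For comparison with~\cite{Penskoi1,Karpukhin1}, note that for $m>k$ the
equation $L\varphi=\mu\varphi$ is the trigonometric Lam\'e equation of
degree one with $\kappa^2=1-k^2/m^2$ and $h=2+\mu/m^2.$ In these terms we
have shown that $h_3\geqslant4-2\kappa^2>2.$ This remark is not used below.

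\section{Proof of the Theorem}

Multiplying the basis from Proposition~\ref{key} by $e^{ilx},$
$l\in\mathbb{Z},$ we get a complete orthogonal system in
$L^2(\hat\tau_{m,k},p^{-2}dA).$ By formula~\eqref{H} it consists of
eigenfunctions of $H,$ with eigenvalues $l^2+\mu,$ where $\mu$ runs over
the eigenvalues of $L.$ Put $r=\sqrt{m^2+k^2}.$ The elements of this system
with negative eigenvalues are exactly
\begin{equation}\label{list}
e^{ilx}p\quad(|l|<r),\qquad
e^{ilx}\cos y\quad(|l|<m),\qquad
e^{ilx}\sin y\quad(|l|<k).
\end{equation}
The components $e^{imx}\cos y$ and $e^{ikx}\sin y$ of $\Psi$ have
eigenvalue zero, i.e. $\Delta\Psi=2\Psi.$ By Propositions~\ref{criterion}
and~\ref{weight}, the metric of $M$ is extremal for $\Lambda_j,$ where $j$
is the number of negative eigenvalues of $H$ on $M,$ and
$\Lambda_j(M)=2\Area(M).$ This is the value stated in the Theorem, since
$$
2\Area(\tau_{m,k})=\Area(\hat\tau_{m,k})=2\pi\int_0^{2\pi}p\,dy
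=8\pi mE\left(\frac{\sqrt{m^2-k^2}}{m}\right).
$$
It remains to read off $j$ from the list~\eqref{list}.

\subsection{Case of the covering torus $\hat\tau_{m,k}$}

Here $m$ and $k$ are odd, so $r^2\equiv2\pmod4$ and $r$ is not an integer.
The number of functions in the list is
$$
j=(2[r]+1)+(2m-1)+(2k-1)=2([r]+m+k)-1.
$$

\subsection{Case of a torus or a Klein bottle $\tau_{m,k}$}

The eigenfunctions of $H$ on $\tau_{m,k}$ are its $\sigma$-invariant
eigenfunctions on $\hat\tau_{m,k}.$ For either parity of $m,$ the
involution $\sigma$ multiplies $e^{ilx},$ $p,$ $\cos y,$ $\sin y$ by
$(-1)^l,$ $1,$ $(-1)^m,$ $(-1)^k$ respectively. Thus it acts diagonally on
the functions~\eqref{list}, and the invariant ones in the three families
are those with $l\equiv0,$ $l\equiv m$ and $l\equiv k\pmod2$ respectively.
Since $k$ is odd, $r^2$ is not divisible by $4$ and $r/2$ is not an
integer. Hence
$$
j=\left(2\left[\frac r2\right]+1\right)+(m-1)+(k-1)
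=2\left[\frac r2\right]+m+k-1.\qquad\Box
$$

\end{document}
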